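\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sa}{{\sf a}}
\newcommand{\sbb}{{\sf b}}
\newcommand{\scc}{{\sf c}}
\newcommand{\sd}{{\sf d}}
\renewcommand{\refname}{\normalsize REFERENCES}

\begin{document}

\begin{center}
{\bf\large Non-Triangular Quantum Lorentz Groups in the\\
Description of Classical Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that every quantum Lorentz group in the classification of Woronowicz and Zakrzewski, including the standard non-triangular one, is the local gauge group of a Lagrangian description of ordinary general relativity. The noncommuting tetrads are real for every complex $q\neq0$. For the non-triangular deformations of the Lorentz group we realize them as symmetric operators on a Hilbert space. We prove that all gauge invariant local quantities, among them the metric and the Lagrangian, are c-numbers, so that Newton's constant and the masses can be ordinary numbers. The construction uses an invertible $2\times4$ matrix of noncommuting spin frames. For $|q+q^{-1}|\neq2$ the tetrads have a left inverse but no right inverse, and we show that this cannot be avoided if the metric is a c-number.
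\end{abstract}

In the tetrad formulation of general relativity the metric is a composite field, invariant under a local Lorentz group \cite{UK}. Since only invariant quantities are observed, one may ask how far the gauge group is fixed by the metric theory which it describes.

Castellani constructed a gauge theory of the quantum Poincar\'e group $ISO_q(3,1)$ \cite{Cas}, and Bimonte, Musto, Stern and Vitale discovered that its metric sector is undeformed Einstein gravity \cite{BMSV1}. In \cite{BMSV2} the same authors found reality conditions for $q$ real or a phase. Their metric does not commute with the tetrads, but they argued that dimensionless ratios are c-numbers once Newton's constant and the masses are also made noncommuting. A recent review is \cite{HMW}.

That deformation is of a special kind. Its Lorentz subgroup is undeformed, and it is triangular, i.e.\ its braiding matrix squares to one. The usual infinitesimal gauge transformations appear to close only in the triangular case, and whether a wider class of gauge theories exists was asked in \cite{BMS}. The standard quantum Lorentz group \cite{PW} is not triangular. Isaev proposed an Einstein-like Lagrangian for it within an abstract algebra of forms \cite{Isa}, and gauge fields for general quantum groups on classical spaces were studied in \cite{BM,Dur}. We know of no earlier description of undeformed general relativity with a non-triangular gauge group.

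In this letter we give such a description for {\it every} quantum Lorentz group of the classification \cite{WZ}. We shall prove the following.

\noindent i) There are generally covariant tetrads and spin connections for this group, and a locally gauge invariant action which equals the Palatini action.

\noindent ii) The gauge invariant local quantities are exactly those of the ordinary theory. In particular the metric is a c-number, and no noncommuting constants are needed.

\noindent iii) The tetrads are real, with no restriction on the complex parameter $q\neq0$. For both families of non-triangular deformations they can be represented by symmetric operators on a Hilbert space.

\noindent We shall also show that the unusual features of the construction are forced on it.

Our main tool is Bichon's algebra of invertible rectangular matrices \cite{Bic}, which links the quantum groups of two bilinear forms \cite{DVL} of different sizes. The new ingredient is to choose the larger form so that it is invariant under the {\it classical} Lorentz group. The rectangular matrix then converts ordinary spinors into quantum spinors without selecting a reference frame.

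The gauge group here is the quantum Lorentz group, just as the action of \cite{BMSV2} is invariant only under local Lorentz transformations. We do not adjoin translations, since the non-triangular Lorentz groups do not extend to quantum Poincar\'e groups \cite{PW2,Zak}. Space-time is an ordinary spin manifold, and we shall not discuss quantization.

\medskip

We begin with the quantum groups. An invertible matrix $E_{AB}$, with inverse $E^{AB}$, defines a row vector $E$ and a column vector $\check E$ in the tensor square of the spinor space. Subscripts $1,2,\dots$ label the factors of a tensor product. For a numerical tensor $T$ we write $T^\sharp$ for its complex conjugate with the order of the factors reversed. Let $X$ be an invertible map from (spinors)$\otimes$(conjugate spinors) to the product in the opposite order. We call $(E,X)$ a {\it pair} if, for some number $\lambda\neq0$,
\be
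X^\sharp=X~,\qquad X_{12}X_{23}\check E_{12}=\lambda\,\check E_{23}~. \label{pair}
\ee
A pair has two characteristic numbers, $\lambda$ and $\delta=E_{AB}E^{AB}$.

According to \cite{WZ} (see also \cite{PM}), every Hopf $*$-algebra with the representation theory of $SL(2,\mathbb C)$ comes from a pair with two-dimensional spinor space. It is the $*$-algebra $H$ generated by a $2\times2$ matrix $u$, with the matrix coproduct and the relations
\be
E\,u_1u_2=E~,\qquad u_1u_2\check E=\check E~,\qquad X\,u_1\bar u_2=\bar u_1u_2\,X~, \label{H}
\ee
where $\bar u^A{}_B=(u^A{}_B)^*$. We allow any such pair. The main examples have
\be
E=E_q=\begin{pmatrix}0&1\\-q&0\end{pmatrix},\qquad
X(v_A\otimes\bar v_B)=t^{\delta_{AB}}\,\bar v_B\otimes v_A+s\,\delta_{A2}\delta_{B2}\,\bar v_1\otimes v_1~, \label{ex}
\ee
where $v_A$ is a basis of spinors, and either

\noindent a) $q$ is any nonzero complex number, $t>0$ and $s=0$, or

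\noindent b) $t=q>0$ and $s=\pm q$.

\noindent In both cases $\delta=-q-q^{-1}$ and $\lambda=t$. These two families contain the non-triangular deformations of the Lorentz group \cite{Zak}, and b) includes the standard one \cite{PW}. The braiding matrix is $\hat R=q+\check EE$. Its square, $q^2+(q-q^{-1})\check EE$, is a multiple of the identity only for $q^2=1$. The classical group has the pair $(\epsilon,\tau)$, with $\epsilon=E_1$ and $\tau$ the permutation, so that $\delta=-2$ and $\lambda=1$.

Pairs of any size satisfy
\be
E_{23}X_{12}X_{23}=\lambda E_{12}~,\qquad
X_{23}X_{12}\check E^\sharp_{23}=\bar\lambda\check E^\sharp_{12}~,\qquad
\lambda^2=\bar\lambda^2~. \label{id}
\ee
To get the first identity, write $X(v_B\otimes\xi)=x^A{}_B\,\xi\otimes v_A$. Then (\ref{pair}) reads $x\,(E^{-1}x^TE)=\lambda$, where the transpose acts on $A,B$. The two factors are square numerical matrices, so they can be interchanged, giving $x^TEx=\lambda E$. The second identity is the conjugate of (\ref{pair}). For the third, apply
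\[
(X_{23}X_{34})(X_{12}X_{23})=(X_{23}X_{12})(X_{34}X_{23})
\]
to $\check E_{12}\check E^\sharp_{34}$. The two sides give $\check E^\sharp_{12}\check E_{34}$ times $\lambda^2$ and $\bar\lambda^2$, respectively.

A vector index $a=(AA')$ consists of a spinor index and a conjugate one. The quantum Minkowski metric $C_{ab}$ and its inverse $C^{ab}$ are the components of
\be
C=E^\sharp_{14}E_{23}X_{12}~,\qquad \check C=X_{34}^{-1}\check E_{14}\check E^\sharp_{23}~. \label{C}
\ee
By (\ref{id}) these equal $\lambda E_{12}E^\sharp_{34}X_{23}^{-1}$ and $\bar\lambda^{-1}X_{23}\check E_{12}\check E^\sharp_{34}$, and hence
\be
C_{ab}C^{ab}=(\lambda/\bar\lambda)\,|\delta|^2~. \label{trC}
\ee
For the classical pair and a hermitian $2\times2$ matrix $\theta$, one has $C(\theta,\theta)=-2\det\theta$. This is the ordinary Minkowski metric $\eta$, with signature $(-+++)$.

Eq.~(\ref{trC}) shows the difficulty to be overcome. A symmetric $4\times4$ matrix would give the value 4. Thus for $|\delta|\neq2$ the quantum metric is not symmetric, and applying a quantum Lorentz transformation to an ordinary tetrad does not produce a space-time metric.

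\medskip

We therefore introduce a second pair $(F,Y)$, of size $n\geq2$. Let $Z$ be the $*$-algebra generated by a $2\times n$ matrix $z^A{}_I$, which we call the spin frame, subject to
\be
E\,z_1z_2=F~,\qquad z_1z_2\check F=\check E~,\qquad X\,z_1\bar z_2=\bar z_1z_2\,Y~. \label{Z}
\ee
The first two relations say that $z$ has the two-sided inverse $z^{-1}=F^{-1}z^TE$. Their conjugates say that $\bar z$ is invertible too. For $n\neq2$ this is impossible with commuting entries, so consistency has to be proved.

{\it If the two pairs have the same $\delta$ and the same $\lambda$, then $Z\neq0$.} Let $B$ be the algebra generated by $z$ alone, with the first two relations in (\ref{Z}). Bichon proved that $B\neq0$ whenever $E$ and $F$ have size at least two and $E_{AB}E^{AB}=F_{IJ}F^{IJ}$ (\cite{Bic}, Proposition 3.4 and the end of Section 4). We show that multiplication gives an isomorphism of vector spaces
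\be
Z\simeq B^*\otimes B~, \label{fact}
\ee
where $B^*$ is the conjugate algebra, generated by $\bar z$.

As is usual for crossed products (compare \cite{Zak}), we first impose only the third relation, which is its own conjugate. It moves $\bar z$ to the left of $z$, and this rewriting rule has no overlaps. By the diamond lemma \cite{Ber}, the resulting algebra is $T^*\otimes T$, where $T$ is the free algebra on $z$. In it we have
\[
z_1z_2\bar z_3=X_{23}^{-1}X_{12}^{-1}\,\bar z_1z_2z_3\,Y_{12}Y_{23}~.
\]
Using (\ref{pair}) and (\ref{id}) for both pairs, we find
\begin{align*}
(E_{12}z_1z_2-F_{12})\,\bar z_3&=\lambda^{-1}\,\bar z_1\,(E_{23}z_2z_3-F_{23})\,Y_{12}Y_{23}~,\\
(z_1z_2\check F_{12}-\check E_{12})\,\bar z_3&=\lambda\,X_{23}^{-1}X_{12}^{-1}\,\bar z_1\,(z_2z_3\check F_{23}-\check E_{23})~.
\end{align*}
So if $J\subset T$ is the ideal defining $B$, then $T^*\otimes J$ is a two-sided ideal, and so is its conjugate $J^*\otimes T$. Dividing by their sum gives (\ref{fact}).

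We now choose the second pair. The tensor product of two pairs is a pair, and $\delta$, $\lambda$ and $C$ all multiply. We take
\be
(F,Y)=(\epsilon,\tau)\otimes(K,X')~,\qquad I=(\alpha,i)~, \label{FY}
\ee
where $\alpha$ is an ordinary spinor index and $i=1,2$ is a label on which no symmetry acts. The auxiliary pair is $K=E_p$ and $X'(v_i\otimes\bar v_j)=\kappa_{ij}\,\bar v_j\otimes v_i$, with
\be
p+p^{-1}=\frac\delta2~,\qquad
\kappa=\begin{pmatrix}1&\bar\lambda\\ \lambda&\lambda/\bar\lambda\end{pmatrix}. \label{aux}
\ee
The matrix $\kappa$ is hermitian by (\ref{id}), and $\kappa_{1j}\kappa_{2j}=\lambda$ for $j=1,2$. These are the conditions (\ref{pair}) for $(K,X')$. Moreover $F_{IJ}F^{IJ}=(-2)(-p-p^{-1})=\delta$. Thus $Z\neq0$. Since $\epsilon$ and $\tau$ are Lorentz invariant, the relations (\ref{Z}) are preserved by the ordinary group $SL(2,\mathbb C)$ acting on $\alpha$, as well as by the quantum group acting on $A$.

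We also need a constant hermitian matrix $w^{ij}$ for which $N=C_K(w,w)$ is nonzero, where $C_K$ is the metric (\ref{C}) of the auxiliary pair. From (\ref{aux}),
\be
N=-(\bar p+p\lambda/\bar\lambda)\,w^{11}w^{22}+(\bar\lambda+\lambda|p|^2)\,|w^{12}|^2~. \label{N}
\ee
For real $\lambda$, and so in cases a) and b), the Pauli matrix $w=\sigma_1$ will do. For imaginary $\lambda$, either $w=\sigma_1$ or $w=1$ will do unless $p=\pm1$.

In this last case $C_K$ is antisymmetric. We then multiply the auxiliary pair by $(E_r,\tau)$ with $r=e^{2\pi i/3}$, which has $\delta=\lambda=1$. The metric of this factor is not symmetric, by (\ref{trC}). The new $C_K$ is therefore not antisymmetric, and a hermitian $w$ with $N\neq0$ exists. In this exceptional case the spin frame has eight columns rather than four, and the construction is otherwise the same.

\medskip

To pass to gauge theory we let $z$ and $u$ depend on the space-time point. Precisely, let $\hat Z$ be the $*$-algebra generated by $z$ and all its derivatives $\partial_{\mu_1}\cdots\partial_{\mu_k}z$. The $\partial_\mu$ are real commuting derivations, and we impose (\ref{Z}) together with all derivatives of (\ref{Z}). Setting the differentiated generators to zero maps $\hat Z$ back onto $Z$, so $Z\subset\hat Z$. Define $\hat H$ from (\ref{H}) in the same way. We impose no further relations on the derivatives. In particular we do not use a finite-dimensional bicovariant calculus; infinite-dimensional calculi also arise in \cite{Dur}.

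Let ${\cal O}$ be the ordinary algebra of local expressions in an invertible frame $\theta^{\alpha\alpha'}_\mu$, an $sl(2,\mathbb C)$ connection $\Omega_\mu$ and any matter fields, on a coordinate chart. We refer to its elements as c-numbers. In $\hat Z\otimes{\cal O}$ we define the tetrad and the spin connection by
\be
e=\Lambda\,(\theta\otimes w)~,\qquad \Lambda=z_1\bar z_2~,\qquad \omega=z\,\Omega\,z^{-1}-dz\,z^{-1}~, \label{fields}
\ee
with $\Omega$ acting on $\alpha$. In components,
\[
e^{AB}_\mu=z^A{}_{\alpha i}\,(z^B{}_{\beta j})^*\,\theta_\mu^{\alpha\beta}\,w^{ij}~.
\]
Since $\theta_\mu$ and $w$ are hermitian, $(e^{AB}_\mu)^*=e^{BA}_\mu$. Hence {\it the components of the tetrad along the Pauli matrices are real, for every $q$.}

Let $\Omega_V=\Omega\otimes1+1\otimes\bar\Omega$ be the ordinary connection on vectors. The connection on quantum vectors is $\omega_V=\Lambda\Omega_V\Lambda^{-1}-d\Lambda\,\Lambda^{-1}$. Because $d+\omega=z(d+\Omega)z^{-1}$, and likewise for $\omega_V$, the curvature and torsion are
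\be
\begin{aligned}
{\cal R}&=d\omega+\omega\wedge\omega=z\,(d\Omega+\Omega\wedge\Omega)\,z^{-1}~,\\
{\cal T}&=de+\omega_V\wedge e=\Lambda\,\big((d\theta+\Omega_V\wedge\theta)\otimes w\big)~.
\end{aligned} \label{RT}
\ee

The frame $\theta$ is not a background. For any function $L(x)$ with values in $SL(2,\mathbb C)$, the substitution
\be
z\to zL^{-1}~,\qquad \theta\to(L\otimes\bar L)\,\theta~,\qquad \Omega\to L\Omega L^{-1}-dL\,L^{-1}~, \label{L}
\ee
together with the usual one for matter fields, preserves (\ref{Z}) and therefore its derivatives. It leaves $e$, $\omega$ and $\omega_V$ unchanged. We define the algebra of fields ${\cal F}$ to consist of all elements of $\hat Z\otimes{\cal O}$ which are unchanged by (\ref{L}). Under coordinate changes $z$ is a scalar, and the relations are again preserved. The construction is thus generally covariant, and different charts are patched together by (\ref{L}).

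A local gauge transformation is the $*$-homomorphism
\be
\rho:\hat Z\otimes{\cal O}\to\hat H\otimes\hat Z\otimes{\cal O}~,\qquad \rho(z)=u\,z~, \label{rho}
\ee
which fixes ${\cal O}$ and commutes with $\partial_\mu$. It is well defined because $uz$ satisfies (\ref{Z}). It commutes with (\ref{L}), and so acts on ${\cal F}$. The gauge parameters commute with the fields. Successive transformations use independent copies of $u$ and compose by the coproduct, so they close for any braiding. From (\ref{fields}),
\be
e\to u_1\bar u_2\,e~,\qquad \omega\to u\,\omega\,u^{-1}-du\,u^{-1}~,\qquad {\cal R}\to u\,{\cal R}\,u^{-1}~. \label{gauge}
\ee

For comparison with \cite{BMSV2}, we note that in cases a) and b) eqs.~(\ref{Z}) imply the exchange relations
\be
\hat R\,z_1z_2=z_1z_2\,(q+\check FF)~. \label{RTT}
\ee
The standard braiding matrix acts on the quantum indices. A second braiding matrix, which is Lorentz invariant, acts on the remaining ones. It replaces the plain permutation of space-time indices used in \cite{BMSV2}.

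\medskip

We next recover the metric theory. Applying $X_{12}$, $E_{23}$ and $E^\sharp_{14}$ in turn to $z_1\bar z_2z_3\bar z_4$ and using (\ref{Z}), we get
\be
C\,z_1\bar z_2z_3\bar z_4=F^\sharp_{14}F_{23}Y_{12}=\eta\otimes C_K~. \label{CLL}
\ee
The same calculation with $u$ shows that $C$ is invariant under the quantum group. The gauge invariant bilinear in the tetrads is therefore
\be
g_{\mu\nu}\equiv N^{-1}C_{ab}\,e^a_\mu e^b_\nu=\eta(\theta_\mu,\theta_\nu)~. \label{g}
\ee
It is real, symmetric and Lorentzian, and it commutes with all the fields.

A left inverse of the tetrad is given by
\be
e^\mu_b=N^{-1}g^{\mu\nu}C_{ab}\,e^a_\nu~,\qquad e^\mu_b\,e^b_\nu=\delta^\mu_\nu~. \label{inv}
\ee
Let $\Gamma$ be the ordinary affine connection, defined by $\partial_\mu\theta_\nu+\Omega_{V\mu}\theta_\nu=\Gamma^\sigma_{\mu\nu}\theta_\sigma$. Then (\ref{fields}) gives
\be
\partial_\mu e_\nu+\omega_{V\mu}\,e_\nu=e_\sigma\,\Gamma^\sigma_{\mu\nu}~. \label{post}
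\ee
By (\ref{inv}), this equation determines $\Gamma$ from the noncommuting fields. When ${\cal T}=0$, the $\Gamma^\sigma_{\mu\nu}$ are the Christoffel symbols of (\ref{g}), and their curvature is its Riemann tensor.

For the action we take
\be
{\cal S}=\frac1{8\pi G}\int{\rm Im}\,{\cal L}~,\qquad {\cal L}=N^{-1}C_{ab}\;e^a\wedge({\cal R}\wedge e)^b~, \label{S}
\ee
where ${\cal R}$ acts on the first spinor index of $e$ and $G$ is an ordinary number. By (\ref{gauge}), ${\cal R}\wedge e$ transforms like $e$. Hence ${\cal L}$ is locally gauge invariant.

To evaluate it, let $R^{\sa\sbb}$ be the curvature of $\Omega_V$, with ordinary Lorentz indices. Its part acting on the first spinor index is the self-dual part,
\[
R^+_{\sa\sbb}=\tfrac12R_{\sa\sbb}+\tfrac i4\,\epsilon_{\sa\sbb\scc\sd}R^{\scc\sd}~,
\]
for the appropriate sign of $\epsilon_{0123}$ (see e.g.\ \cite{CDJM}). From (\ref{RT}) we have ${\cal R}\wedge e=\Lambda\,((R^+\wedge\theta)\otimes w)$. Eq.~(\ref{CLL}) then gives ${\cal L}=R^+_{\sa\sbb}\wedge\theta^\sa\wedge\theta^\sbb$, so that
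\be
{\rm Im}\,{\cal L}=\tfrac14\,\epsilon_{\sa\sbb\scc\sd}\,R^{\sa\sbb}\wedge\theta^\scc\wedge\theta^\sd~. \label{Pal}
\ee
This is the undeformed Palatini Lagrangian.

As in \cite{BMSV1}, variations of the fields must respect their commutation relations. Here $\theta$ and $\Omega$ vary by arbitrary c-numbers, while the variation of $z$ obeys the linearization of (\ref{Z}) and drops out of (\ref{Pal}). The field equations are thus the usual ones. At zero torsion $R^\sa{}_\sbb\wedge\theta^\sbb=0$, so the vacuum Einstein equations are equivalent to $R^+\wedge\theta=0$. Since $\Lambda$ is invertible, the field equations can be written
\be
{\cal T}=0~,\qquad {\cal R}\wedge e=0~. \label{eom}
\ee
This proves i).

Particles, scalar and gauge fields, and a cosmological term couple to the c-number metric in the usual way. A spinor $\psi$ enters through $\Psi=z(\psi\otimes v)$, with $v^i$ constant and $D\Psi=d\Psi+\omega\Psi$. By (\ref{CLL}), the invariant $e^\mu_{AA'}(D_\mu\Psi)^A\bar\Psi^{A'}$ is the ordinary Weyl kinetic term times $C_K(w,v\bar v)/N$. This constant is nonzero for some $v$, because the matrices $v\bar v$ span all matrices.

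\medskip

We come now to the physical interpretation. The algebra ${\cal F}$ is large, and one might suspect that it contains new observables. It does not: {\it every element $f$ of $\hat Z\otimes{\cal O}$ with $\rho(f)=1\otimes f$ lies in ${\cal O}$.} The proof extends the standard argument for Hopf--Galois objects \cite{US,Bic} to expressions containing derivatives.

Consider the assignment
\[
\gamma(u^A{}_B)=z^A{}_I\otimes(z^{-1})^I{}_B~,\qquad \gamma(\bar u^A{}_B)=\bar z^A{}_I\otimes(\bar z^{-1})^I{}_B~,
\]
where the second factor carries the opposite product. Let $U$ be a tensor product of $u$'s and $\bar u$'s, and $P$ the corresponding product of $z$'s and $\bar z$'s. Then $\gamma(U)=P\otimes P^{-1}$, with the matrix product understood. Each relation in (\ref{H}), and each conjugate relation, has the form $MU=U'M$ with $M$ numerical. Its counterpart in (\ref{Z}) is $MP=P'M'$, with $M'$ numerical. Hence
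\[
M\gamma(U)=P'\otimes M'P^{-1}=P'\otimes P'^{-1}M=\gamma(U')M~.
\]
So $\gamma$ extends to a homomorphism $\hat H\to\hat Z\otimes\hat Z^{\rm op}$ which commutes with $\partial_\mu$.

Write $\gamma(h)=h^{[1]}\otimes h^{[2]}$, a sum being understood, and set $\Phi(h\otimes f)=h^{[1]}\otimes h^{[2]}f$. We claim that
\be
\Phi\rho(f)=f\otimes1\qquad\mbox{for all }f\in\hat Z~. \label{gal}
\ee
For the entries of $z$ and $\bar z$ this is $z^{-1}z=1$ and $\bar z^{-1}\bar z=1$. It passes to their derivatives, since $\Phi$ and $\rho$ commute with $\partial_\mu$. It also passes to products. Indeed, if it holds for $f$ and $f'$, with $\rho(f)=h\otimes f_0$ and $\rho(f')=k\otimes f'_0$, then
\[
\Phi\rho(ff')=h^{[1]}k^{[1]}\otimes k^{[2]}h^{[2]}f_0f_0'=f\,k^{[1]}\otimes k^{[2]}f'_0=ff'\otimes1~.
\]
For an invariant $f\in\hat Z$, eq.~(\ref{gal}) reads $1\otimes f=f\otimes1$, so $f$ is a number. The general statement follows on expanding in a basis of ${\cal O}$.

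The gauge invariant elements of ${\cal F}$ are therefore the elements of ${\cal O}$ which are unchanged by (\ref{L}). These are exactly the locally Lorentz invariant quantities of the ordinary theory, which proves ii). In particular, lengths and the action are themselves c-numbers, before any ratio is taken.

\medskip

We next explain why the construction has the form that it does.

First, {\it for $|\delta|\neq2$, no tetrad whose bilinear $N^{-1}C_{ab}e^a_\mu e^b_\nu$ is a symmetric invertible c-number matrix can have a right inverse.} This holds in any nonzero algebra. A right inverse would coincide with the left inverse (\ref{inv}), and then $N^{-1}g^{\mu\nu}e^a_\mu e^b_\nu=C^{ab}$. Contracting with $C_{ab}$ gives $4=C_{ab}C^{ab}$, contrary to (\ref{trC}). The statement covers all real $q$ and all phases, except $q=\pm1$. It also proves that our tetrads do not commute for $|\delta|\neq2$, since a left inverse of a square matrix over a commutative ring is a right inverse.

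Second, {\it the relations (\ref{Z}) are the only possible ones for an invertible spin frame.} Suppose a nonzero $*$-algebra ${\cal A}$ is generated by a $2\times n$ matrix $z$, with $z$ and $\bar z$ invertible. Suppose also that $H$ acts by $z\to uz$ and that the only invariants are numbers. The matrices
\[
F=Ez_1z_2~,\qquad F'=(z_1z_2)^{-1}\check E~,\qquad Y=(\bar z_1z_2)^{-1}Xz_1\bar z_2
\]
are invariant, and so numerical, as is $Y^{-1}$. In matrix form $zF'z^T=E^{-1}$, so $zF'F=z$ and $F'=\check F$. Thus (\ref{Z}) holds. Contracting it shows that $F$ and $E$ have the same $\delta$, and conjugating it gives $Y^\sharp=Y$. Furthermore
\[
\bar z_1z_2z_3\,Y_{12}Y_{23}\check F_{12}=X_{12}X_{23}\check E_{12}\,\bar z=\lambda\,\bar z_1z_2z_3\,\check F_{23}~,
\]
so $(F,Y)$ is a pair with the same $\lambda$. We obtain a surjection $\pi:Z\to{\cal A}$. If $\pi(f)=0$, then $({\rm id}\otimes\pi)\rho(f)=0$, and applying ${\rm id}\otimes\pi$ to (\ref{gal}) gives $f=0$. Hence ${\cal A}=Z$. This is an explicit case of the correspondence of \cite{US}.

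Third, {\it four columns are necessary unless $\delta=-2$ or $\delta=-1$.} For no frame to be preferred, the columns must carry a representation $W$ of the ordinary $SL(2,\mathbb C)$ which preserves $F$. For a tetrad to be formed from $z_1\bar z_2$, the product $W\otimes\bar W$ must contain the vector representation. If $n\leq3$, then $W$ is a Weyl spinor, or the sum of a Weyl spinor and a scalar. An invariant form is a multiple of $\epsilon$ in the first case, and the direct sum of such a multiple and a number in the second. These have $\delta=-2$ and $\delta=-1$, respectively.

\medskip

It remains to complete the proof of iii). A reality condition can be consistent with the commutation relations and still have no realization by operators, as happens when $f^*f=0$ for some $f\neq0$. We show that {\it in cases a) and b) there is a linear functional $\varphi$ on $Z$ with $\varphi(f^*f)>0$ for all $f\neq0$.} The method of assigning rapidly growing values to hermitian squares of basis words is that of \cite{PV}. To apply it we need a suitable ordering of the words.

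Number the values $(\alpha,i)=(1,1),(1,2),(2,1),(2,2)$ as $I=1,\dots,4$. Then $F$ is antidiagonal, and the relations of $B$ read
\be
\begin{aligned}
z^2{}_I\,z^1{}_J&=q^{-1}\big(z^1{}_I\,z^2{}_J-F_{IJ}\big)~,\\
F^{41}z^A{}_4\,z^B{}_1&=-F^{14}z^A{}_1\,z^B{}_4-F^{23}z^A{}_2\,z^B{}_3-F^{32}z^A{}_3\,z^B{}_2+E^{AB}~.
\end{aligned} \label{rules}
\ee
Call a word reduced if it contains neither $z^2{}_Iz^1{}_J$ nor $z^A{}_4z^B{}_1$. The reduced words form a basis of $B$. This is the basis found in Section 4 of \cite{Bic}, specialized to antidiagonal $F$ (the parameter called $q$ there is our $q^{-1}$).

Give the upper indices $1,2$ the weights $1,0$, and the lower indices $1,2,3,4$ the weights $2,1,1,2$. The weight of a word is the sum over all its indices. Up to words of lower weight, each rule (\ref{rules}) interchanges two adjacent indices and supplies a nonzero factor.

Next, label $z^A{}_I$ by the element $(x_A,\xi_I)$ of the group
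\[
{\cal G}=\mathbb Z^2\times(\mathbb Z^2*\mathbb Z*\mathbb Z)~.
\]
Here $x_1,x_2$ generate the first $\mathbb Z^2$, $\xi_1,\xi_4$ generate the second, and $\xi_2,\xi_3$ generate the two copies of $\mathbb Z$. The label of a word is the product of the labels of its letters. By the normal form for free products, each label $m$ belongs to exactly one reduced word $b_m$. By induction on the weight, any word with label $m$ equals a nonzero multiple of $b_m$ plus reduced words of lower weight.

A free product of groups admitting total orders invariant under left and right multiplication again admits such an order \cite{Vin}. Hence so does ${\cal G}$. We order the labels first by weight, and at equal weight by this order. The result is invariant on both sides, and each label has only finitely many predecessors. The property we need is
\be
\min(m'l,\;ml')<\max(ml,\;m'l')\qquad\mbox{for }(m,l)\neq(m',l')~. \label{ineq}
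\ee
If $m<m'$ then $ml'<m'l'$, and if $m'<m$ then $m'l<ml$. If $m=m'$, the two sides are the smaller and the larger of the distinct labels $ml$ and $ml'$.

By (\ref{fact}), the elements $f_{ml}=b_m^*b_l$ form a basis of $Z$. We set
\be
\varphi(b_m^*b_l)=\delta_{ml}\,c_m~, \label{phi}
\ee
with positive numbers $c_m$ to be chosen. The functional is hermitian. The last relation in (\ref{Z}) reads, with no summation,
\[
z^A{}_I\,\bar z^B{}_J=\kappa_{ij}\Big(t^{-\delta_{AB}}\,\bar z^B{}_J\,z^A{}_I-s\,t^{-2}\,\delta_{A1}\delta_{B1}\,\bar z^2{}_J\,z^2{}_I\Big)~,
\]
where $\kappa_{ij}$ equals $1$ or $t$. The first term has a positive coefficient, and the second lowers the weight of both letters. Moving $b_{m'}^*$ through $b_m$, we therefore get
\be
f_{ml}^*\,f_{m'l'}=\chi\,(b_{m'}b_l)^*(b_mb_{l'})+\dots~,\qquad\chi>0~. \label{gram}
\ee
The omitted terms are multiples of $b^*b'$, where $b$ and $b'$ are words of lower weight than $m'l$ and $ml'$, respectively.

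Call $ml$ the level of $f_{ml}$. By (\ref{gram}), the entry $\varphi(f_{ml}^*f_{m'l'})$ of the Gram matrix involves only those $c_k$ with $k\leq\min(m'l,ml')$. For an off-diagonal entry, (\ref{ineq}) shows that all such $k$ lie strictly below the larger of the two levels. A diagonal entry is a positive multiple of $c_{ml}$, plus terms with $k<ml$.

We can now choose the $c_k$ in increasing order of $k$. The Gram matrix of the finitely many basis elements of level at most $k$ has the block form
\[
\begin{pmatrix}Q&Q'\\ Q'^\dagger&Q''+c_kD\end{pmatrix}.
\]
Here $Q$ belongs to the levels below $k$ and is positive definite by induction. The matrix $D$ is diagonal with positive entries, and $Q,Q',Q''$ do not depend on $c_k$ or on any later coefficient. For large enough $c_k$ the whole matrix is positive definite. This proves the assertion.

The scalar product $\varphi(f^*f')$ makes $Z$ a dense subspace of a Hilbert space. Left multiplication is a faithful $*$-representation of $Z$ on this invariant domain. Given any ordinary field configuration, we take $z$ in (\ref{fields}) to be the resulting constant matrix of operators, on any region where the frame $\theta$ is defined. The Pauli components of $e_\mu(x)$ are then symmetric operators, and their bilinear (\ref{g}) is the given metric times the identity. This proves iii). We make no claim about their essential self-adjointness.

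\medskip

We conclude that the noncommutative structure found in \cite{BMSV1,BMSV2} depends neither on triangularity nor on keeping the Lorentz group undeformed. Each quantum Lorentz group of \cite{WZ} is a gauge group for general relativity, with real tetrads and with exactly the ordinary invariants. No measurement of local gauge invariant quantities in classical gravity can distinguish among them. Unlike the tetrads of \cite{BMSV2}, the rectangular spin frames remain noncommuting at $q=1$, so the new descriptions are not small deformations of the usual variables.

\end{document}
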